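\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Exact Degrees of Freedom for MIMO Multi-way Relay Channels with Many Users: Uniform Linear Arrays and Generic Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degrees of freedom (DoF) of the $K$-user MIMO multi-way relay channel have been known only when the ratio of relay antennas to user antennas is at most about $2$ or at least $K-2$. This paper gives exact results in between. When the relay has a uniform linear array of $N\le K$ antennas and serves $K$ single-antenna users over line-of-sight links, the DoF is shown to be $2NK(K-1)/(K(K-1)+N(N-1))$ for every $K$, every $N$ and almost all fixed user directions. The result extends to any number of clusters, and to users with $M$ antennas and $M$ propagation paths whenever $N/M$ is an integer not exceeding $K$. The scheme simulates a motion of the users and places data where their trajectories cross. For generic channel gains and single-antenna users, a second scheme, based on differentiation with respect to the gains, attains the same value whenever $\binom{K-N}{2}$ divides $N$. In particular, six users and three relay antennas have exactly five DoF. The converse allows adaptive encoders, and neither scheme needs channel variation or spatial extension. The general case with generic gains remains open.
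\end{abstract}

\section{Introduction}
In the multi-way relay channel \cite{Multiway}, groups of users exchange messages through a shared relay, such as a base station or a satellite. A user knows what it has sent, so the relay can serve two opposite flows by forwarding their sum. The degrees of freedom (DoF) measure how much of this twofold gain survives when many pairs compete for the antennas of the relay.

Tian and Yener \cite{TY} studied this question for $L$ clusters of $K$ users, with a private message for each ordered pair in a cluster. They proved that a relay with $N$ antennas supports at most $2N$ DoF. For users with $M$ antennas each, they found the DoF when $N\ge LKM$ and when $L\binom K2(2M-N)\ge N$, and left the other cases open. Their second regime rests on signal space alignment \cite{LLC}, which requires the subspaces of two users to intersect at the relay, and hence $N<2M$.

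Several small networks have been solved. Reference \cite{COS} treats one cluster of three users, reference \cite{Wang} one cluster of four users in the spatially normalized sense, and reference \cite{LTY} two clusters of two users. For one cluster of arbitrary size, also called the $K$-user Y channel, references \cite{WY,LT} have developed alignment after a projection at the relay. The strongest result known to us is that of Liu and Tao \cite{LT}. They derived an upper bound and showed that it is tight when
\begin{equation*}
\frac NM\le 2+\frac{4}{K(K-1)}\qquad\text{or}\qquad \frac NM\ge K-2 .
\end{equation*}
To our knowledge, the DoF has not been determined for any $K$ at any integer ratio $3\le N/M\le K-3$.

In this work, we determine the DoF inside that range. For an integer $\beta=N/M\le K$, let
\begin{equation}\label{eq:D}
\overline D=2N\,\frac{LK(K-1)}{LK(K-1)+\beta(\beta-1)} .
\end{equation}
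For $L=1$ this is the bound of \cite{LT}. Our main result is that the DoF equals $\overline D$ for all $L$, $K$, $M$ and $\beta$ when the relay has a uniform linear array and each user reaches it over $M$ paths. This completely solves the line-of-sight Y channel with single-antenna users.

We then turn to the generic gains of \cite{TY}, with $L=M=1$. We show that the DoF again equals $\overline D$ whenever $\binom{K-N}{2}$ divides $N$. This gives infinitely many exact values for each $K-N\ge3$, starting with $(K,N)=(6,3)$. We do not settle the remaining generic cases.

Both schemes operate on polynomials in the channel parameters. Signaling with monomials in the gains is due to \cite{CJ} and, for fixed channels, to \cite{Real}. Decoding their coefficients at a relay is used in \cite{NW,SA}. Two parties obtain a common value from restrictions of a bivariate polynomial in key predistribution \cite{Blundo}, and products of a coding matrix with a symmetric data matrix appear in regenerating codes \cite{RSK}. What is new here is the use of simulated motion and of derivatives to align the two flows of every pair, together with interpolation results showing that no relay dimension is lost beyond what the converse requires.

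Section \ref{sec:model} gives the model and Section \ref{sec:upper} the upper bound. Section \ref{sec:poly} reduces achievability to linear algebra on polynomials. Sections \ref{sec:ula} and \ref{sec:generic} treat uniform linear arrays and generic gains. Section \ref{sec:conc} concludes, and the appendices prove two algebraic lemmas.

\section{Channel Model}\label{sec:model}
There are $L$ clusters of $K\ge2$ users. Each user has $M$ antennas and the relay has $N$. All nodes are full duplex, and there are no links between users. The relay and user $u$ receive
\begin{equation*}
{\bf Y}_R=\sum_u{\bf H}_u{\bf X}_u+{\bf Z}_R,\qquad {\bf Y}_u={\bf G}_u{\bf X}_R+{\bf Z}_u .
\end{equation*}
The noise entries are independent standard complex Gaussian variables, and every node has power at most $P$. The channel matrices are fixed and known to all nodes.

Each user has an independent message for each other user of its cluster. The input of a user may depend on its messages and its past outputs. The input of the relay depends on its past outputs. A user decodes from its outputs and its own messages. With $R_\Sigma(P)$ the sum capacity, $DoF=\lim_{P\to\infty}R_\Sigma(P)/\log P$. Our upper bounds hold for the upper limit and our lower bounds for the lower limit.

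We consider two families of channels.
\begin{itemize}
\item {\it Uniform linear array.} For $\theta_u\in\mathbb R^M$, let ${\bf A}(\theta_u)$ be the $N\times M$ matrix with entries $e^{\mathrm i r\theta_{u,j}}$, $0\le r<N$, $1\le j\le M$. Its columns are the responses of the array to $M$ paths. Then
\begin{equation*}
{\bf H}_u={\bf A}(\theta_u){\bf U}_u,\qquad {\bf G}_u={\bf V}_u{\bf A}(\theta'_u)^T,
\end{equation*}
where ${\bf U}_u$ and ${\bf V}_u$ are arbitrary invertible $M\times M$ matrices. The case $M=1$ is the line-of-sight channel.
\item {\it Generic gains.} The matrices are unconstrained. Here $\theta$ and $\theta'$ list the real and imaginary parts of the entries of all ${\bf H}_u$ and of all ${\bf G}_u^T$, respectively.
\end{itemize}
A statement holds {\it almost surely} if it holds whenever $\theta$ and $\theta'$ both avoid some set of Lebesgue measure zero. This covers independent as well as reciprocal uplinks and downlinks.

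\section{DoF Upper Bound}\label{sec:upper}
For one cluster, the following bound is due to \cite{LT}. We include a short proof that covers several clusters and adaptive encoders. It uses the successive decoding argument of \cite{TY}.

\begin{theorem}\label{thm:upper}
Let $\beta=N/M\le K$ be an integer. Suppose that the matrices ${\bf G}_u$ of any $\beta$ users stack to an invertible matrix. Then $DoF\le\overline D$.
\end{theorem}
\begin{IEEEproof}
Fix a set $\mathcal B$ of $\beta$ users in one cluster, and an ordering of all users. Let $\mathcal F$ be the set of messages whose sender and recipient are both outside $\mathcal B$, with the recipient earlier than the sender. Let $\mathcal G$ be the set of all other messages. Consider codes of length $n$. We omit the terms in Fano's inequality that vanish after division by $n$, and the constants in $O(n)$ do not depend on $P$.

Let $R_u$ be the total rate of the messages intended for $u\in\mathcal B$. Since $\mathcal G$ contains every message sent or wanted by $u$,
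\begin{equation}\label{eq:c1}
nR_u\le h({\bf Y}_u^n)-h({\bf Y}_u^n|\mathcal G)\le nM\log P-h({\bf Y}_u^n|\mathcal G)+O(n).
\end{equation}

Let ${\bf Y}^n$ denote the outputs of all users. Given ${\bf Y}^n$ and $\mathcal G$, run the decoders of the users outside $\mathcal B$ in order. When a user is reached, each of its own messages either lies in $\mathcal G$ or has already been decoded. Thus $\mathcal F$ is recovered, and its total rate satisfies
\begin{equation*}
nR_{\mathcal F}\le h({\bf Y}^n|\mathcal G)-h({\bf Y}^n|\mathcal F,\mathcal G).
\end{equation*}
The last entropy is at least that of the noise, as one sees by applying the chain rule in time and conditioning on the current relay input. By invertibility, each output outside $\mathcal B$ is a fixed linear function of the outputs in $\mathcal B$, up to noise of bounded variance. Hence
\begin{equation}\label{eq:c2}
nR_{\mathcal F}\le\sum_{u\in\mathcal B}h({\bf Y}_u^n|\mathcal G)+O(n).
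\end{equation}
Adding \eqref{eq:c1} over $u\in\mathcal B$ to \eqref{eq:c2} gives
\begin{equation*}
R_{\mathcal F}+\sum_{u\in\mathcal B}R_u\le N\log P+O(1).
\end{equation*}
The number of messages on the left is
\begin{equation*}
\beta(K-1)+\binom{K-\beta}2+(L-1)\binom K2=L\binom K2+\binom\beta2 .
\end{equation*}
Now average over the cluster, the set $\mathcal B$ and the ordering. Each of the $LK(K-1)$ messages appears equally often, and \eqref{eq:D} follows.
\end{IEEEproof}

The hypothesis holds almost surely in both families. For the array, this is because a Vandermonde matrix with distinct nodes is invertible.

\section{Polynomial Channels}\label{sec:poly}
Let $\xi=(\xi_1,\dots,\xi_\rho)$ be indeterminates. Let $\mathcal P_n$ be the space of polynomials of degree less than $n$ in each of them, so that $\dim\mathcal P_n=n^\rho$. A {\it polynomial channel} is a family of $N\times M$ matrices $\mathsf H_u(\xi)$ whose entries lie in $\mathbb Z[\xi]$ and have degree at most $\delta$ in each variable. Its inputs are vectors of polynomials, and it has no noise. The uplink output is $\sum_u\mathsf H_u{\bf x}_u$, and the downlink output at user $u$ is $\mathsf H_u^T{\bf x}_R$.

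Assign an integer $d_{uv}=d_{vu}\ge0$ to each pair of users in a common cluster, and let $d$ be the sum over unordered pairs. A {\it $(T,n,d)$ scheme} uses the channel $T$ times, with input entries in $\mathcal P_n$. Its encoders and decoders are linear over some number field. It is one of two kinds.
\begin{itemize}
\item {\it Uplink:} user $u$ holds a vector $\omega_{uv}$ of $d_{uv}$ symbols for each $v$, and the relay recovers every sum $\omega_{uv}+\omega_{vu}$.
\item {\it Downlink:} the relay holds a vector of $d_{uv}$ symbols for each pair, and both $u$ and $v$ recover it.
\end{itemize}

\begin{lemma}\label{lem:dual}
A $(T,n,d)$ scheme of either kind gives a $(T,n+\delta,d)$ scheme of the other kind.
\end{lemma}
\begin{IEEEproof}
Identify $\mathcal P_{n+\delta}$ with its dual by letting $\langle f,g\rangle$ be the coefficient of $(\xi_1\cdots\xi_\rho)^{n+\delta-1}$ in $fg$. For a channel entry $h$, $x\in\mathcal P_n$ and $y\in\mathcal P_{n+\delta}$, the number $\langle hx,y\rangle$ is a coefficient of $x\cdot(hy)$. So the transpose of multiplication by $h$ is multiplication by $h$, followed by a linear map that does not depend on $h$. A receiver can apply that map itself.

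Now transpose the composition of encoders, channel and decoders. Maps applied separately by the users remain separate. The map that adds two vectors and the map that duplicates a vector are transposes of each other.
\end{IEEEproof}

To pass to the Gaussian channel we use the following theorem of Aka, Breuillard, Rosenzweig and de Saxc\'e \cite{ABRS}.

\medskip
\noindent{\it Extremality criterion.} Let $\Phi$ be a real analytic map from a connected open set of a Euclidean space to the real $\mu\times\mu'$ matrices, $\mu<\mu'$. Suppose that $\dim W\le r\mu'/\mu$ whenever a subspace $W\subseteq\mathbb R^{\mu'}$ satisfies $\dim\Phi(\theta)W\le r$ for all $\theta$. Then, for almost every $\theta$ and every $\epsilon>0$, there is $c>0$ such that
\begin{equation*}
\|\Phi(\theta){\bf q}\|\ge c\,\|{\bf q}\|^{1-\mu'/\mu-\epsilon}\quad\text{for all nonzero }{\bf q}\in\mathbb Z^{\mu'}.
\end{equation*}

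\begin{proposition}\label{prop:real}
Let $\xi_1(\theta),\dots,\xi_\rho(\theta)$ be complex-valued real analytic functions that are algebraically independent over $\mathbb C$. Suppose that, almost surely, ${\bf H}_u$ and ${\bf G}_u^T$ equal $\mathsf H_u(\xi(\theta))$ and $\mathsf H_u(\xi(\theta'))$ up to invertible factors on the right. If a $(T,n,d)$ scheme of either kind exists, then almost surely
\begin{equation*}
DoF\ge\frac{2d}{T(n+2\delta)^\rho}.
\end{equation*}
\end{proposition}
\begin{IEEEproof}
The users undo the invertible factors, which changes powers and noise variances only by constants. By Lemma \ref{lem:dual} we have schemes of both kinds, with all outputs in $\mathcal P_{n+2\delta}$. Put $\nu=(n+2\delta)^\rho$. Expanding the number field in a basis over $\mathbb Q$ multiplies $T$ and $d$ by the same factor. We may therefore assume that the schemes are rational and, after scaling, that the encoders have integer coefficients.

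Evaluation of a complex polynomial in $\mathcal P_{n+2\delta}$ at $\xi(\theta)$ is a real $2\times2\nu$ matrix $\Phi(\theta)$. If $\Phi(\theta)W=0$ for all $\theta$, then $W=0$ by algebraic independence. If $\Phi(\theta)W$ always lies in a real line, then the complex subspace $W\cap\mathrm iW$ is always mapped to zero. Hence $W\cap\mathrm iW=0$ and $\dim W\le\nu$. The criterion applies. Almost surely, distinct polynomials in $\mathcal P_{n+2\delta}$ with Gaussian integer coefficients of size $O(Q)$ have values at distance at least a constant times $Q^{1-\nu-\epsilon}$.

Let the symbols be Gaussian integers with real and imaginary parts in $\{1,\dots,Q\}$, where $Q=\lfloor P^{1/(2\nu+4\epsilon)}\rfloor$. Each antenna transmits the value of its input polynomial, multiplied by a small constant times $\sqrt P/Q$. The constant is the same for all antennas. This meets the power constraint. Each receive antenna observes the scaled value of its output polynomial in noise. The possible values are separated by a constant times $Q^\epsilon$, so the output polynomial is recovered with probability tending to one as $P\to\infty$.

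The relay computes the sums, replaces any sum that is not an admissible value by a default, and delivers them in the next block by the downlink scheme. Each user subtracts its own symbols. With independent uniform symbols, successive blocks form a memoryless channel from $\omega_{uv}$ to its estimate. By Fano's inequality, its mutual information is at least $(1-o(1))\,2d_{uv}\log Q$. Independent random outer codes achieve these rates simultaneously. Summing over ordered pairs gives $DoF\ge2d/(T(\nu+2\epsilon))$, and $\epsilon$ is arbitrary.
\end{IEEEproof}

We apply Proposition \ref{prop:real} to countably many schemes, so the union of the exceptional sets still has measure zero.

\section{Multi-way Relay Channel with a Uniform Linear Array}\label{sec:ula}
\begin{theorem}\label{thm:ula}
Consider a relay with a uniform linear array. For all $L$, $K$, $M$ and every integer $\beta=N/M\le K$, almost surely
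\begin{equation*}
DoF=2N\,\frac{LK(K-1)}{LK(K-1)+\beta(\beta-1)} .
\end{equation*}
\end{theorem}

\begin{corollary}\label{cor:los}
The line-of-sight Y channel with $K$ single-antenna users and $N$ relay antennas almost surely has
\begin{equation*}
DoF=\frac{2NK(K-1)}{K(K-1)+N(N-1)}\ \text{ if }N\le K,\qquad DoF=K\ \text{ if }N\ge K.
\end{equation*}
\end{corollary}

The second case follows by using $K$ adjacent antennas, since no user can receive more than one DoF.

The idea of the scheme is simplest for $M=1$. A transmit vector of the relay is a polynomial in $x$ of degree less than $N$, and a user in direction $\theta$ receives its value at $x=e^{\mathrm i\theta}$. Suppose that each user moves along an algebraic curve in the $(x,t)$ plane while the relay sends a polynomial $F(x,t)$. From enough samples, a user learns $F$ on its whole curve. Two users then both know $F$ at every point where their curves cross, even if no transmission takes place at that time. The actual users are static, and the polynomial channel simulates their motion.

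\subsection{Interpolation at the Crossings}
Put
\begin{equation*}
T_0=LK(K-1),\qquad T=T_0+\beta(\beta-1),
\end{equation*}
and let $\mathcal V$ be the space of complex polynomials $F(x,t)$ with $\deg_xF<N$ and $\deg_tF<T_0$.

\begin{lemma}\label{lem:cross}
There are polynomials $a_u,b_u\in\mathbb Q[t]$ with $\deg a_u\le\deg b_u=\beta$, and distinct rational numbers $t_1,\dots,t_T$ at which no $b_u$ vanishes, with the following property. For every sufficiently small $\gamma=(\gamma_{u,j})\in\mathbb Q^{LKM}$, the polynomials
\begin{equation}\label{eq:curve}
C_u^\gamma(x,t)=b_u(t)\Big(x^M+\sum_{j=0}^{M-1}\gamma_{u,j}x^j\Big)-a_u(t)
\end{equation}
satisfy these two conditions.
\begin{enumerate}
\item[(a)] One can choose $2N$ isolated common zeros of $C^\gamma_u$ and $C^\gamma_v$, for each pair $u,v$ in a common cluster, so that $F\in\mathcal V$ can take arbitrary values at all the chosen points.
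\item[(b)] If $F\in\mathcal V$ and $C_u^\gamma(x,t_s)$ divides $F(x,t_s)$ for $s=1,\dots,T$, then $C_u^\gamma$ divides $F$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:cross}.
\end{IEEEproof}

We call the points in (a) {\it crossings}. Their number is $2NL\binom K2=\dim\mathcal V$, so every coefficient of $F$ is used. Their coordinates are algebraic, because they are isolated zeros of rational polynomials.

\subsection{Transmission Scheme and Proof of Theorem \ref{thm:ula}}
Write
\begin{equation*}
f_u(x)=\prod_{j=1}^M(x-e^{\mathrm i\theta_{u,j}})=x^M+\sum_{j=0}^{M-1}\xi_{u,j}x^j .
\end{equation*}
The $\rho=LKM$ functions $\xi_{u,j}(\theta)$ are algebraically independent. Indeed, elementary symmetric polynomials are algebraically independent, and no nonzero polynomial vanishes on the whole unit torus.

Identify $\mathbb C^N$ with the polynomials in $x$ of degree less than $N$. Let $\mathsf H_u(\xi)^T$ be the matrix that takes such a polynomial to its remainder modulo $f_u$. Since $f_u$ is monic, its entries lie in $\mathbb Z[\xi]$. The matrix ${\bf A}(\theta_u)^T$ evaluates a polynomial at the roots of $f_u$. When these are distinct, it is the product of an invertible Vandermonde matrix and $\mathsf H_u^T$. Thus Proposition \ref{prop:real} applies, and it suffices to construct a downlink scheme.

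Choose a set $\Gamma$ of $n$ rational numbers so small that Lemma \ref{lem:cross} holds for every $\gamma\in\Gamma^\rho$. Define ${\bf z}_s\in\mathbb Q^\rho$ to have coordinate $(u,0)$ equal to $-a_u(t_s)/b_u(t_s)$ and all other coordinates zero. By \eqref{eq:curve},
\begin{equation}\label{eq:sim}
f_u(x)=C_u^\gamma(x,t_s)/b_u(t_s)\qquad\text{when }\xi=\gamma+{\bf z}_s .
\end{equation}
The scheme has three steps.
\begin{itemize}
\item {\it Step 1.} For each $\gamma\in\Gamma^\rho$, the relay takes $2N$ new symbols for each pair. By (a), it finds $F^\gamma\in\mathcal V$ whose values at the crossings of each pair are the symbols of that pair.
\item {\it Step 2.} A polynomial in $\mathcal P_n$ can take arbitrary values on the product grid $\Gamma^\rho+{\bf z}_s$. In use $s$, the relay sends the vector in $\mathcal P_n^N$ whose value at $\gamma+{\bf z}_s$ is the coefficient vector of $F^\gamma(x,t_s)$, for every $\gamma$.
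\item {\it Step 3.} User $u$ evaluates its output in use $s$ at $\gamma+{\bf z}_s$. By \eqref{eq:sim}, it obtains $F^\gamma(x,t_s)$ modulo $C^\gamma_u(x,t_s)$. By (b), these $T$ remainders determine $F^\gamma$ modulo $C_u^\gamma$. They therefore determine its value at every crossing that involves $u$.
\end{itemize}
All steps are linear over the number field generated by the crossings. We have a $(T,n,NT_0n^\rho)$ scheme, and so
\begin{equation*}
DoF\ge\frac{2NT_0}{T}\Big(\frac n{n+2\delta}\Big)^\rho .
\end{equation*}
The right side tends to $\overline D$ as $n\to\infty$. Theorem \ref{thm:upper} completes the proof. \hfill$\blacksquare$

\begin{remark}
Take $L=M=1$, $K=6$ and $N=3$. Each of the $15$ pairs has $6$ crossings, and $F$ has $3\times30=90$ coefficients. A user needs $36$ samples to learn $F$ on its curve. Each crossing serves two flows, so the DoF is $180/36=5$. In general, the term $\beta(\beta-1)$ in \eqref{eq:D} is the number of extra samples needed because the users move.
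\end{remark}

\begin{remark}
In Theorem \ref{thm:ula}, any $\beta$ users have an invertible channel to the relay and from it. Consequently, no converse that relies only on this property can improve \eqref{eq:D} for generic gains.
\end{remark}

\section{Y Channel with Generic Gains}\label{sec:generic}
Let $L=M=1$ and $N\le K-2$. Put $\kappa=K-N$ and $m=\binom\kappa2$. Since $\binom K2+\binom N2=N(K-1)+m$, the upper bound becomes
\begin{equation*}
\overline D=\frac{K(K-1)}{K-1+m/N}.
\end{equation*}

\begin{theorem}\label{thm:generic}
With generic gains, the following hold almost surely.
\begin{enumerate}
\item[(i)] If $N\ge m$ and $p=\lfloor N/m\rfloor$, then
\begin{equation*}
DoF\ge\frac{K(K-1)}{K-1+1/p}.
\end{equation*}
In particular, $DoF=\overline D$ whenever $m$ divides $N$.
\item[(ii)] If $N<m$, then $DoF\ge N(2K-N+1)/K$.
\end{enumerate}
\end{theorem}

For example, $(K,N)=(6,3),(10,6),(15,10),\dots$ have exactly $K-1$ DoF, and $(9,6)$ has exactly $144/17$.

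The sums wanted by the relay form a symmetric $K\times K$ matrix with zero diagonal. The next lemma identifies measurements that determine $p$ such matrices. In case (ii) we put $p=1$.

\begin{lemma}\label{lem:sym}
There are a rational $N\times K$ matrix ${\bf H}$ and vectors ${\bf v}_{s,j}\in\mathbb Q^K$, for $1\le s\le p$ and $1\le j\le\kappa$, with the following property. Consider the linear map that takes symmetric matrices ${\bf S}_1,\dots,{\bf S}_p$ with zero diagonal to
\begin{equation}\label{eq:meas}
\big({\bf H}{\bf S}_s{\bf H}^T\big)_{s\le p},\qquad
\big({\bf H}{\bf S}_s{\bf v}_{s,j}\big)_{s\le p,\;j<\kappa},\qquad
\sum_{s=1}^p{\bf H}{\bf S}_s{\bf v}_{s,\kappa}.
\end{equation}
In case (i) it is injective. In case (ii) its kernel has dimension $m-N$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:sym}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:generic}]
Take as parameters the $\rho=NK$ entries $h_{ri}$ of the uplink matrix $\mathsf H$, whose column $i$ belongs to user $i$. Proposition \ref{prop:real} applies with $\delta=1$. We construct an uplink scheme.

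User $i$ encodes its symbols for user $j$ as the coefficients of a polynomial $\omega_{ij}\in\mathcal P_{n-1}$. Put $\omega_{ii}=0$, $\Omega=(\omega_{ij})$ and ${\bf S}=\Omega+\Omega^T$.

In use $r=1,\dots,N$, user $i$ sends $\sum_j\omega_{ij}h_{rj}$. The outputs are the columns ${\bf y}_1,\dots,{\bf y}_N$ of $\mathsf H\Omega\mathsf H^T$. By adding the transpose, the relay obtains $\mathsf H{\bf S}\mathsf H^T$.

For $k=1,\dots,K$, let ${\bf x}^{(k)}$ be the vector with entries
\begin{equation*}
x_i^{(k)}=(N-1)\,\omega_{ik}+\sum_{j=1}^K\sum_{r=1}^Nh_{rj}\frac{\partial\omega_{ij}}{\partial h_{rk}} .
\end{equation*}
Entry $i$ depends only on the symbols of user $i$. Entry $q$ of ${\bf y}_r$ is $y_{qr}=\sum_{i,j}h_{qi}\omega_{ij}h_{rj}$, so the product rule gives
\begin{equation*}
\sum_{r=1}^N\frac{\partial y_{qr}}{\partial h_{rk}}
=\sum_jh_{qj}\omega_{kj}+N\sum_ih_{qi}\omega_{ik}+\sum_{i,j,r}h_{qi}h_{rj}\frac{\partial\omega_{ij}}{\partial h_{rk}} .
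\end{equation*}
With ${\bf e}_k$ the $k$th unit vector, this reads
\begin{equation}\label{eq:div}
\sum_{r=1}^N\frac{\partial{\bf y}_r}{\partial h_{rk}}-\mathsf H{\bf x}^{(k)}=\mathsf H{\bf S}{\bf e}_k .
\end{equation}
The relay knows the ${\bf y}_r$ as polynomials and can differentiate them. Hence, for any ${\bf v}\in\mathbb Q^K$, one further use with input $\sum_kv_k{\bf x}^{(k)}$ gives the relay $\mathsf H{\bf S}{\bf v}$.

Run $p$ copies with independent symbols. Copy $s$ has its own $N$ initial uses, and $\kappa-1$ further uses for ${\bf v}_{s,1},\dots,{\bf v}_{s,\kappa-1}$. In one last use, the inputs for ${\bf v}_{s,\kappa}$ are added over all copies. After $T=p(K-1)+1$ uses, the relay knows \eqref{eq:meas} with $\mathsf H$ in place of ${\bf H}$.

In case (i), the matrix of this linear map has full column rank at one value of $\mathsf H$, by Lemma \ref{lem:sym}. It therefore has full column rank over the field of rational functions, and the relay recovers all the polynomial matrices ${\bf S}_s$. This is a $(T,n,d)$ scheme with $d=p\binom K2(n-1)^\rho$. Letting $n\to\infty$ in Proposition \ref{prop:real} proves the lower bound. If $m$ divides $N$, it meets Theorem \ref{thm:upper}.

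In case (ii), there are $m-N$ pairs whose entries determine an element of the kernel in Lemma \ref{lem:sym}. Give these pairs no symbols. The map is injective on the remaining pairs, and the same argument with $T=K$ gives
\begin{equation*}
DoF\ge\frac2K\Big(\binom K2-m+N\Big)=\frac{N(2K-N+1)}K .
\end{equation*}
\end{IEEEproof}

\begin{remark}
Where Theorem \ref{thm:generic} is not exact, its lower bound is at least $\frac{25}{27}\overline D$. In case (ii), with $y=(N-1)/K$, the ratio to $\overline D$ is at least $(2-y)(1+y^2)/2\ge25/27$. In case (i), $1/p-m/N<1/(p(p+1))$, so the ratio exceeds $1-1/(2K)$. This suffices, because $K\ge7$ when $m$ does not divide $N$.
\end{remark}

\section{Conclusion}\label{sec:conc}
We have determined the DoF of the multi-way relay channel with a uniform linear array for any numbers of users and clusters, at every integer antenna ratio up to the cluster size. For generic gains, we have found the DoF of infinite families of Y channels in the range that was previously open. In all these cases the genie-aided bound is tight, although for $N\ge2M$ no two users share a spatial direction at the relay. Both schemes are asymptotic and rely on exact channel knowledge.

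For generic gains, it remains open whether \eqref{eq:D} is attained at all integer ratios. For the array, non-integer ratios, and several clusters with $KM<N<LKM$, are not covered by Theorem \ref{thm:ula}.

\appendices
\section{Proof of Lemma \ref{lem:cross}}\label{app:cross}
We first treat $\gamma=0$, with all crossings transversal, and then perturb.

{\it Step 1: condition (a) for $L=M=1$.} Here $N=\beta$. Put
\begin{equation*}
x_k(t)=a_k/b_k,\qquad R_{kl}=a_kb_l-a_lb_k .
\end{equation*}
If $a_k$ and $b_k$ are coprime of degree $\beta$, the linear map $(a_l,b_l)\mapsto R_{kl}$ has a one-dimensional kernel. It is therefore onto the polynomials of degree at most $2\beta$. Hence the following holds on a nonempty Zariski open set of coefficients: for each $k$, the $R_{kl}$ with $l\ne k$ have degree $2\beta$, have simple roots, and are coprime to each other and to $a_kb_k$. The curves $k$ and $l$ then cross transversally at the $2\beta$ points $(x_k(\tau),\tau)$ with $R_{kl}(\tau)=0$, and $x_k(\tau)\ne0$.

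There are $\dim\mathcal V$ crossings. It suffices to show that any $F\in\mathcal V$ vanishing at all of them is zero. The polynomial $b_k^{\beta-1}F(x_k(t),t)$ has degree less than $T$ and vanishes at the roots of every $R_{kl}$. With $\kappa=K-\beta$, we can therefore write
\begin{equation}\label{eq:g}
b_k^{\beta-1}F(x_k(t),t)=g_k\prod_{l\ne k}R_{kl},\qquad \deg g_k<T-2\beta(K-1)=\kappa(\kappa-1).
\end{equation}
If all $g_k$ vanish, then $F$ has $K\ge\beta$ distinct roots in $x$ over $\mathbb C(t)$, and so $F=0$. This settles $\kappa\le1$.

Let $\kappa\ge2$. For $0\le j<\kappa$, the polynomial $x^jF$ has degree at most $K-2$ in $x$. Its coefficient of $x^{K-1}$ in Lagrange's formula gives
\begin{equation*}
\sum_{k=1}^K\frac{x_k^jF(x_k,t)}{\prod_{l\ne k}(x_k-x_l)}=0 .
\end{equation*}
Substitute \eqref{eq:g} and $x_k-x_l=R_{kl}/(b_kb_l)$, and divide by $\prod_lb_l$. We obtain
\begin{equation}\label{eq:syz}
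\sum_{k=1}^Kg_k\,a_k^{\,j}\,b_k^{\,\kappa-1-j}=0,\qquad0\le j<\kappa .
\end{equation}
This is a linear system in the coefficients of the $g_k$. Its matrix is polynomial in the coefficients of the $a_k$ and $b_k$. To show that it generically has only the zero solution, one example suffices, and the example need not satisfy the earlier open conditions.

Let $I_k\subseteq\{1,\dots,K\}$ consist of $\beta$ cyclically consecutive elements starting at $k$. Take
\begin{equation*}
b_k=\prod_{s\in I_k}(t-s),\qquad a_k=k\,b_k .
\end{equation*}
The polynomials $y_k=g_kb_k^{\kappa-1}$ have degree less than $K(\kappa-1)$, and \eqref{eq:syz} becomes $\sum_kk^jy_k=0$ for $j<\kappa$. This is a Vandermonde system, so every $y_k$ is a constant linear combination of any $\beta$ of them. Each $s$ lies in $\beta$ of the sets $I_k$. Thus $(t-s)^{\kappa-1}$ divides $\beta$ of the $y_k$, and hence all of them. This holds for $K$ values of $s$, and the degree bound forces $y_k=0$.

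Finitely many nonempty Zariski open sets have a common rational point. We choose the $a_k$ and $b_k$ at such a point.

{\it Step 2: condition (a) for $M=1$ and any $L$.} Let $\mathcal Z$ be the set of crossings from Step 1, and put $J=K(K-1)$. In cluster $l$, replace $t$ by $(t-l)/\epsilon$ in the polynomials of Step 1. Its crossings are the points $(x,l+\epsilon\tau)$ with $(x,\tau)\in\mathcal Z$.

Suppose that (a) fails along a sequence of rational $\epsilon\to0$. Then there are $F_\epsilon\in\mathcal V$ of unit norm that vanish at all crossings, and a subsequence converges to some $F\ne0$. Fix $l$ and expand
\begin{equation*}
F_\epsilon(x,l+\epsilon\tau)=\sum_j\epsilon^j\tau^jc_{j,\epsilon}(x).
\end{equation*}
The $c_{j,\epsilon}$ are bounded, so the part of this sum with $j<J$ is $O(\epsilon^J)$ on $\mathcal Z$. By Step 1, that part is determined by its values on $\mathcal Z$. Hence $\epsilon^jc_{j,\epsilon}=O(\epsilon^J)$, and $c_{j,\epsilon}\to0$ for $j<J$. It follows that $(t-l)^J$ divides $F$ for $l=1,\dots,L$. This contradicts $\deg_tF<LJ$. So (a) holds for some rational $\epsilon$.

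{\it Step 3: condition (b) for $M=1$.} Choose any distinct rational $t_1,\dots,t_T$ at which no $b_u$ vanishes. Under the hypothesis of (b), the polynomial $b_u^{\beta-1}F(a_u/b_u,t)$ has $T$ roots. Its degree is less than $T$, so it is zero. Since $a_u$ and $b_u$ are coprime, $b_ux-a_u$ divides $F$ by Gauss's lemma.

{\it Step 4: any $M$.} Keep the same $a_u$, $b_u$ and $t_s$, so that $C_u^0=b_ux^M-a_u$. Each crossing $(x_0,\tau)$ above has $x_0\neq0$. It lifts to $M$ transversal crossings $(x,\tau)$ with $x^M=x_0$, which gives $2N$ for each pair. Every $F\in\mathcal V$ can be written uniquely as
\begin{equation*}
F(x,t)=\sum_{j=0}^{M-1}x^jF_j(x^M,t),
\end{equation*}
where the $F_j$ belong to the space used for $M=1$. If $F$ vanishes at all $M$ lifts of a point, then every $F_j$ vanishes at that point. Similarly, $C^0_u(x,t_s)$ divides $F(x,t_s)$ only if $b_u(t_s)x-a_u(t_s)$ divides every $F_j(x,t_s)$. Thus (a) and (b) follow from Steps 2 and 3.

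{\it Step 5: small $\gamma$.} Transversal crossings persist and move continuously under small perturbations. The square evaluation matrix in (a) therefore stays invertible.

For (b), consider the map that takes $F\in\mathcal V$ to its $T$ remainders. Its target has dimension $MT$. Its kernel contains the multiples of $C_u^\gamma$ in $\mathcal V$, which form a space of dimension
\begin{equation*}
(N-M)(T_0-\beta)=NT_0-MT .
\end{equation*}
Thus (b) is equivalent to surjectivity of this map. The map depends continuously on $\gamma$ and is surjective at $\gamma=0$, so it is surjective for all small $\gamma$. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:sym}}\label{app:sym}
We will choose points $z_1,\dots,z_K$ that span $\mathbb Q^\kappa$. Let ${\bf E}$ be the $K\times\kappa$ matrix with these rows, and let ${\bf H}$ be a rational $N\times K$ matrix whose kernel is the column space of ${\bf E}$. The kernel thus consists of the vectors $(\ell(z_i))_i$ with $\ell$ a linear form. A symmetric matrix is annihilated by ${\bf H}$ if and only if it equals ${\bf E}{\bf F}{\bf E}^T$ with ${\bf F}$ symmetric. Its $i$th diagonal entry is then $f(z_i)$, where $f$ is the quadratic form of ${\bf F}$.

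{\it Case (i).} Fix pairwise non-proportional nonzero rational linear forms $\ell_1,\dots,\ell_p$. Let $\mathcal U$ be spanned by the linear forms and the functions $f/\ell_s$ with $f$ quadratic. Quadratic forms modulo multiples of $\ell_s$ have dimension $m$, so
\begin{equation*}
\dim\mathcal U\le\kappa+pm\le K .
\end{equation*}
Choosing points one at a time, we find $z_1,\dots,z_K$ off the hyperplanes $\ell_s=0$ such that no nonzero element of $\mathcal U$ vanishes at all of them. They span $\mathbb Q^\kappa$, because $\mathcal U$ contains the linear forms.

Put ${\bf c}_s=(\ell_s(z_i))_i\in\ker{\bf H}$. The rows of ${\bf H}$ lie in the hyperplane ${\bf c}_s^\perp$. Choose ${\bf v}_{s,1},\dots,{\bf v}_{s,\kappa-1}$ to complete them to a basis of that hyperplane, and choose ${\bf v}_{s,\kappa}$ with ${\bf c}_s^T{\bf v}_{s,\kappa}=1$.

Suppose that all quantities in \eqref{eq:meas} vanish. Then ${\bf H}{\bf S}_s$ vanishes on ${\bf c}_s^\perp$, so ${\bf H}{\bf S}_s={\bf H}{\bf w}_s{\bf c}_s^T$ for some vector ${\bf w}_s$. Since ${\bf H}{\bf c}_s=0$, there is a symmetric ${\bf F}_s$ with
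\begin{equation}\label{eq:S}
{\bf S}_s={\bf w}_s{\bf c}_s^T+{\bf c}_s{\bf w}_s^T+{\bf E}{\bf F}_s{\bf E}^T .
\end{equation}
The diagonal of ${\bf S}_s$ is zero, which gives
\begin{equation*}
w_{s,i}=-\frac{f_s(z_i)}{2\ell_s(z_i)} .
\end{equation*}
The last measurement says that $\sum_s{\bf w}_s\in\ker{\bf H}$. Hence $\sum_sf_s/\ell_s$ agrees with a linear form at every $z_i$, and therefore identically. Only the $s$th term can have a pole along $\ell_s=0$. So $f_s=-2\ell_s\ell_s'$ for some linear form $\ell_s'$. Then ${\bf w}_s=(\ell_s'(z_i))_i$ and ${\bf E}{\bf F}_s{\bf E}^T=-{\bf w}_s{\bf c}_s^T-{\bf c}_s{\bf w}_s^T$. By \eqref{eq:S}, ${\bf S}_s=0$.

{\it Case (ii).} The quadratic forms have dimension $m+\kappa>K$. Choose spanning points that impose $K$ independent conditions on them. Choose ${\bf v}_{1,1},\dots,{\bf v}_{1,\kappa}$ to complete the rows of ${\bf H}$ to a basis of $\mathbb Q^K$. The measurements vanish exactly when ${\bf H}{\bf S}_1=0$. The kernel therefore corresponds to the quadratic forms vanishing at all $z_i$, and has dimension $m+\kappa-K=m-N$. \hfill$\blacksquare$

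\end{document}
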